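\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Bil}{Bil}
\DeclareMathOperator{\Quad}{Quad}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\scd}{scd}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
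\newcommand{\F}{\mathbb F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\ok}{\bar k}

\title{The Brauer group of tori over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We determine the function fields $k$, over any non-real base field of characteristic $\neq 2$, for which $\Br T\to(\Br T_{\ok})^{\Gamma_k}$ is onto for every $k$-torus $T$. Among finitely generated fields of characteristic $\neq 2$, exactly the finite and the global ones have this property.
\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic different from $2$, with separable closure $\ok$ and absolute Galois group $\Gamma_k$. For a $k$-torus $T$, the {\em transcendental Brauer group} of $T$ is the image of
\begin{equation}\label{EqMain}
\Br T\to(\Br T_{\ok})^{\Gamma_k}.
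\end{equation}
(In characteristic $p>0$ we discard the $p$-primary parts.) We say that $k$ has {\em property} (S) if \eqref{EqMain} is surjective for every $k$-torus $T$.

Demeio \cite[Theorem 1.1]{Dem} proved that local and global fields of characteristic $0$ have (S), and that \eqref{EqMain} is surjective for quasi-trivial tori in characteristic $0$. He left open what happens over other fields. Petrov and Skorobogatov \cite{PS} gave a formula for the obstruction to surjectivity, from which they recovered his theorem. Here we study which fields have (S). Our main result is:

\begin{theorem}\label{Thm1}
Let $k_0$ be a field of characteristic $\neq2$, let $\cG$ be a Sylow $2$-subgroup of $\Gamma_{k_0}$, and let $k/k_0$ be a finitely generated extension of transcendence degree $d\geq1$. If $d=1$, assume that $\cG$ is not the infinite dihedral group $\Z_2\rtimes\Z/2$ (this is automatic unless $k_0$ is formally real). Then $k$ has {\rm(S)} if and only if $d=1$ and $\cG$ is procyclic.
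\end{theorem}

Thus (S) holds for function fields of curves over $\R$ and over $\C(\!(s)\!)$. It fails for function fields of curves over number fields and $p$-adic fields, and for all function fields of surfaces, such as $\C(x,y)$. In particular, Demeio's theorem has a converse:

\begin{corollary}\label{Cor1}
A finitely generated field of characteristic $\neq 2$ has {\rm(S)} if and only if it is finite or global.
\end{corollary}

For arbitrary fields we prove the following, where $\scd$ is the strict cohomological dimension.

\begin{theorem}\label{Thm2}
Let $k$ be a field of characteristic $\neq2$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $\scd_2k(\sqrt{-1})\leq2$, then $k$ has {\rm(S)}.
\item If $\cd_2k(\sqrt{-1})\geq4$, or if $k$ has a non-real algebraic extension whose Brauer group is not $2$-divisible, then $k$ does not have {\rm(S)}.
\end{enumerate}
\end{theorem}

With $c=\cd_2k(\sqrt{-1})$, property (S) therefore holds for $c\leq1$ and fails for $c\geq4$. Both bounds are optimal. For $c=2$ it holds for $\Q$ and fails for $\C(x,y)$. For $c=3$ it holds for $\C(\!(s_1)\!)(\!(s_2)\!)(\!(s_3)\!)$ (Theorem \ref{Thm3}) and fails for $\Q(t)$.

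We start from the obstruction of \cite{PS}, which makes sense for any Galois module with an invariant alternating form. The positive results for curves come from Poincar\'e duality and the self cup product formula of Poonen and Rains \cite{PR}. For the negative ones, we construct finite modules with non-zero obstruction and then transfer the obstruction to a torus. For finite symplectic modules the corresponding problem is the existence of a theta group, and Laga \cite[Section 5.2]{Laga} showed that it can fail over suitable fields. The bound $4$ was suggested by Gupta's $2$-torsion in free centre-by-metabelian groups of rank at least $4$ \cite{Gupta}. The hardest case is that of $k_0(t)$ when $k_0$ contains all $2$-power roots of unity. There we detect the obstruction by a reciprocity law on the projective line.

\begin{remark*}
The dihedral case cannot be included in Theorem \ref{Thm1}: the function field of the conic $x^2+y^2=-1$ over $\R(\!(s)\!)$ has (S), by Theorem \ref{Thm3}(iv). We do not classify the curves whose function field has (S) in this one remaining case.
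\end{remark*}

{\bf Structure of the paper.} After the notation of Section \ref{Sec2}, Section \ref{Sec3} sets up the obstruction. Sections \ref{Sec4} and \ref{Sec5} contain the two halves of Theorem \ref{Thm2}. Section \ref{Sec6} treats $k_0(t)$ and ends with the proof of Theorem \ref{Thm1}. A lifting result for alternating forms, needed in Section \ref{Sec6}, is proved in the appendix.

\section{Notation}\label{Sec2}

All fields have characteristic $\neq2$. A field is {\em non-real} if it has no ordering; equivalently, its absolute Galois group is torsion-free. We write $\mu\subset\ok^*$ for the group of $2$-power roots of unity, in additive notation, and $\chi:\Gamma_k\to\Z_2^*$ for the cyclotomic character. We identify $\mu_2$ with $\F_2$. The class of $c\in k^*$ in $H^1(k,\F_2)$ is $(c)$. The dual of an $\F_2$-vector space $V$ is $V^*$, and $C(X,A)$ is the group of locally constant maps $X\to A$. For a smooth curve $U$ with smooth compactification $j:U\to C$, we put $H^i_c(U,\cF)=H^i(C,j_!\cF)$.

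We use the following known results.
\begin{itemize}
\item The symbol $K_2(k)/n\to H^2(k,\mu_n^{\otimes2})$ is bijective for $n$ a power of $2$ \cite{MS}, and the ring $H^*(k,\F_2)$ is generated in degree $1$ \cite{Voe}.
\item A torsion-free profinite group has the same cohomological $2$-dimension as its open subgroups \cite{Serre}.
\item If $A$ is a $2$-primary torsion $\Gamma_k$-module and $i>\cd_2k(\sqrt{-1})$, then a class in $H^i(k,A)$ that vanishes over all real closures of $k$ is zero \cite[Section 3]{Sch}.
\end{itemize}

\section{The obstruction to descent}\label{Sec3}

Let $\Gamma$ be a profinite group acting on $\mu$, and $B$ a finitely generated $\Z_2$-module with a continuous $\Gamma$-action. Let $B^D$, $\Bil(B)$ and $\Alt(B)$ be the groups of continuous $\mu$-valued linear, bilinear and alternating forms on $B$. Let $\Quad(B)$ be the group of continuous $q:B\to\mu$ whose {\em polarization} $q(v+w)-q(v)-q(w)$ is bilinear. Polarization and $b\mapsto b-b^{t}$ give an exact sequence of discrete $\Gamma$-modules
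\begin{equation}\label{EqFour}
0\to B^D\to\Quad(B)\to\Bil(B)\to\Alt(B)\to0.
\end{equation}
Indeed, write $B$ as a direct sum of non-zero cyclic modules with generators $e_i$. An alternating form is the image of its upper triangular part. A symmetric form $b$ is the polarization of $\sum_{i<j}v_iv_jb(e_i,e_j)+\sum_i v_i^2c_i$, where $2c_i=b(e_i,e_i)$.

We let
\[
\ob:\Alt(B)^\Gamma\to H^2(\Gamma,B^D)
\]
be the double connecting map of \eqref{EqFour}. Explicitly, write $\omega=b-b^t$ and choose a continuous cochain $q_\gamma\in\Quad(B)$ with polarization $\gamma b-b$. Then $\ob(\omega)$ is the class of the coboundary of $q_\gamma$. The map $\ob$ is natural in $B$ and in $\Gamma$.

The next proposition is essentially \cite[Theorem 2]{PS}, and we recall the argument.

\begin{proposition}[Petrov--Skorobogatov]\label{PropPS}
Let $T$ be a $k$-torus with $2$-adic Tate module $N$, so that $N^D=X^*(T)\otimes\Q_2/\Z_2$. Then \eqref{EqMain} is surjective if and only if $\ob$ vanishes on $\Alt(N)^{\Gamma_k}$.
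\end{proposition}

\begin{proof}
Let $\ell\neq\operatorname{char}k$ be a prime. The Kummer map $H^2(T,\mu_{\ell^\infty})\to(\Br T)\{\ell\}$ is surjective, and its analogue for $T_{\ok}$ is bijective. Since $T$ has a rational point, \eqref{EqMain} is surjective on $\ell$-primary parts if and only if the Hochschild--Serre differential
\[
d_2:H^2(T_{\ok},\mu_{\ell^\infty})^{\Gamma_k}\to H^2(k,H^1(T_{\ok},\mu_{\ell^\infty}))
\]
vanishes. Inversion on $T$ acts by $1$ on the source and by $-1$ on the target, so $d_2=0$ for odd $\ell$.

For $\ell=2$, the spectral sequence is that of the complex of $\Gamma_k$-modules formed by the continuous cochains of $N$ with values in $\mu$ (\cite[Section 1]{PS}, see also \cite[Appendix A]{Dem}). Its subcomplex $\Quad(N)\to\Bil(N)$, placed in degrees $1$ and $2$, has the same $H^1$ and $H^2$. Hence $d_2=\pm\ob$.
\end{proof}

\begin{lemma}\label{LemExt}
Let $k'/k$ be algebraic. If $k$ has {\rm(S)}, then so does $k'$. The converse holds if $k'/k$ is purely inseparable or a union of finite extensions of odd degree.
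\end{lemma}

\begin{proof}
By Proposition \ref{PropPS}, (S) depends only on $(\Gamma_k,\chi)$, so we may assume that $k'/k$ is separable. Let $N'$ be the Tate module of a $k'$-torus $T'$, and $\omega$ an invariant form with $\ob(\omega)\neq0$. Both are defined over a finite subextension, where the obstruction is again non-zero, so we may assume that $k'/k$ is finite. The Tate module of $R_{k'/k}T'$ is $\bigoplus_{\gamma\in\Gamma_k/\Gamma_{k'}}\gamma N'$. The orthogonal sum of the forms $\gamma\omega$ is $\Gamma_k$-invariant and restricts to $\omega$ on $N'$, so its obstruction is non-zero. For the converse, restriction along an extension of odd degree is injective on $H^2(k,N^D)$.
\end{proof}

\subsection{Formulas for the obstruction}

For a finite $\F_2[\Gamma]$-module $V$, the linear, quadratic and alternating $\F_2$-valued forms on $V$ fit in an exact sequence
\begin{equation}\label{EqTheta}
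0\to V^*\to S^2V^*\to\Lambda^2V^*\to0.
\end{equation}
We denote its connecting maps by $\theta:H^i(\Gamma,\Lambda^2V^*)\to H^{i+1}(\Gamma,V^*)$. In the next lemma, (a) is a form of \cite[Theorem 2.5]{PR}, and (b) is a variant of the factorization of the differential in \cite[Section 1]{PS}.

\begin{lemma}\label{LemForm}
\begin{enumerate}[label={\rm(\alph*)}]
\item For $x\in H^i(\Gamma,\Lambda^2V^*)$ and $z\in H^1(\Gamma,V)$, we have $\theta(x)\cup z=x\cup z\cup z$ in $H^{i+2}(\Gamma,\F_2)$. The same holds in $H^{i+2}_c(U,\F_2)$ if $V$ is a local system on a smooth curve $U$, $x\in H^i(U,\Lambda^2V^*)$ and $z\in H^1_c(U,V)$.
\item Let $\omega\in\Alt(B)^\Gamma$ be equal to $2\tilde\omega$, with $\tilde\omega\in\Alt(B)$. Put $V=B/2$, and let $x\in H^1(\Gamma,\Lambda^2V^*)$ be the class of $\gamma\mapsto\gamma\tilde\omega-\tilde\omega$. Then $\ob(\omega)$ is the image of $\theta(x)$ under $V^*=B^D[2]\hookrightarrow B^D$.
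\item Let $\omega_0,\omega_1$ be invariant alternating forms on finite $\F_2[\Gamma]$-modules $V_0,V_1$. Then the form $\omega_0\otimes\omega_1$ on $V_0\otimes V_1$ is alternating, and $\ob(\omega_0\otimes\omega_1)=\theta(\omega_0)\cup\theta(\omega_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The dual of \eqref{EqTheta} is $0\to\Lambda^2V\to(V\otimes V)^{S_2}\to V\to0$. The tensor $v^{\otimes2}$ lifts $v$, and $(v+w)^{\otimes2}-v^{\otimes2}-w^{\otimes2}$ is the image of $v\wedge w$. So the connecting map sends $z$ to the image of $z\cup z$ in $H^2(\Gamma,\Lambda^2V)$, and the formula is the compatibility of cup products with connecting maps. On a curve, use \v Cech cocycles with values in $j_!V$.

(b) Take $b=\tilde\omega$ in the definition of $\ob$, and choose the $q_\gamma$ in $S^2V^*$.

(c) Write $\omega_i=b_i+b_i^t$ and $q_i(v)=b_i(v,v)$, so that $\tau_{i,\gamma}=\gamma q_i-q_i$ represents $\theta(\omega_i)$. For $b=b_0\otimes\omega_1$ we have $b+b^t=\omega_0\otimes\omega_1$, which is thus alternating. The form $s_\gamma=\gamma b_0-b_0$ is symmetric. Hence $\gamma b-b=s_\gamma\otimes\omega_1$ is the polarization of $Q_\gamma(v)=(s_\gamma\otimes b_1)(v,v)$. As $Q_\gamma(v_0\otimes v_1)=\tau_{0,\gamma}(v_0)q_1(v_1)$, the linear form $\gamma Q_{\gamma'}-Q_{\gamma\gamma'}+Q_\gamma$ takes the value $(\gamma\tau_{0,\gamma'})(v_0)\,\tau_{1,\gamma}(v_1)$ on $v_0\otimes v_1$. This cocycle represents the cup product.
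\end{proof}

In the setting of (b), suppose that $B$ is killed by a power $n$ of $2$. Let $z\in H^1(\Gamma,B\otimes\mu_n^{\otimes r})$, with image $\bar z\in H^1(\Gamma,V)$. Parts (a) and (b) give
\begin{equation}\label{EqCup}
\ob(\omega)\cup z=\iota(x\cup\bar z\cup\bar z)\in H^3(\Gamma,\mu_n^{\otimes(r+1)}),
\end{equation}
where $\iota$ is induced by $\F_2\hookrightarrow\mu_n^{\otimes(r+1)}$. The same holds for compactly supported $z$ on a curve.

\subsection{From finite modules to tori}

\begin{proposition}\label{PropTori}
Let $B$ be a finite $\Gamma_k$-module of $2$-power order and $\omega\in\Alt(B)^{\Gamma_k}$. Then $k$ does not have {\rm(S)} if either:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\ob(\omega)\cup z\neq0$ in $H^3(k,E')$, for some pairing $B^D\times B'\to E'$ of finite $\Gamma_k$-modules of $2$-power order and some $z\in H^1(k,B')$;
\item $\mu\subset k$ and $\ob(\omega)\neq0$.
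\end{enumerate}
\end{proposition}

\begin{proof}
Put $A=B^D$ and $y=\ob(\omega)$. It suffices to find an equivariant map $\phi:A\to W$ with $\phi_*y\neq0$, where $W$ is a divisible $2$-primary torsion module on which $\Gamma_k$ acts through a finite group $G$.

Indeed, we may then shrink $W$ to the sum of the $G$-translates of finitely many copies of $\Q_2/\Z_2$. Thus $W=M_2\otimes\Q_2/\Z_2$ for a $\Z_2[G]$-lattice $M_2$. After adding a direct summand, $M_2\otimes\Q_2=\Q_2[G]^r$, and $M_2$ is the completion of the $\Z[G]$-lattice $M=M_2\cap\Z[\frac12][G]^r$. If $N$ is the Tate module of the torus with character group $M$, then $\phi$ is dual to a map $N\to B$. The pullback of $\omega$ to $N$ has obstruction $\phi_*y\neq0$.

(a) Cup product with $z$ is, up to sign, the connecting map of an extension $0\to E'\to E\to A\to0$. Embed $E'$ in the injective module $J=C(\Gamma_k,D)$, with $D$ a divisible $2$-primary torsion group. An extension of this embedding to $E$ induces $\phi:A\to J/E'$. The class $\phi_*y$ is non-zero, since its image in $H^3(k,E')$ is. For a small open normal subgroup $\Delta$, the image $W$ of $J^\Delta=C(\Gamma_k/\Delta,D)$ in $J/E'$ contains $\phi(A)$ and has the required form.

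(b) Let $G=\Gal(k'/k)$ be a finite quotient through which $\Gamma_k$ acts on $A$. For a $G$-module $Y$, let $F(Y)$ be the group of continuous $2$-cochains of $\Gamma_k$ in $Y$ modulo coboundaries. Then $H^2(k,Y)\subset F(Y)$, and $F(Y)=F(\Z[G])\otimes_{\Z[G]}Y$. The quotient
\[
Z=F(\Z[G])/H^2(k,\Z[G])
\]
embeds in the group of $3$-cochains, so it is torsion-free. The group $H^2(k,\Z[G])=H^1(k',\Q/\Z)$ is $2$-divisible by Kummer theory, as $\mu\subset k'$. Therefore $F(Y)=Z\otimes_{\Z[G]}Y$ for every $2$-primary torsion module $Y$.

Choose $\lambda:Z\otimes_{\Z[G]}A\to\Q/\Z$ with $\lambda(y)\neq0$. It is adjoint to a $G$-map $\phi$ from $A$ to the $2$-primary torsion subgroup $W$ of $\Hom(Z,\Q/\Z)$. This group is divisible because $Z$ is torsion-free. As $\lambda$ factors through $F(\phi)$, we have $\phi_*y\neq0$.
\end{proof}

\section{Transcendental Brauer groups in low cohomological dimension}\label{Sec4}

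\begin{theorem}\label{Thm3}
The field $k$ has {\rm(S)} in each of the following cases:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\scd_2k(\sqrt{-1})\leq2$;
\item $k$ is the function field of a geometrically integral curve over a perfect field $k_0$ with $\Gamma_{k_0}\cong\Z_2$;
\item $k=\C(\!(s_1)\!)(\!(s_2)\!)(\!(s_3)\!)$;
\item $k$ is the function field of the conic $x^2+y^2=-1$ over $k_0=\R(\!(s)\!)$.
\end{enumerate}
\end{theorem}

We use the following duality. Let $U$ be a smooth geometrically integral curve over a perfect field $k_0$ with $\Gamma_{k_0}\cong\Z_2$ or $\widehat\Z$. For a finite local system $\cF$ killed by a power $n$ of $2$, the pairings
\begin{equation}\label{EqDual}
H^i(U,\cF^D)\times H^{3-i}_c(U,\cF)\to H^3_c(U,\mu_n)=H^1(k_0,\Z/n)\cong\Z/n
\end{equation}
are perfect. This follows from Poincar\'e duality over $\ok_0$ and the Hochschild--Serre spectral sequence, exactly as over a finite field \cite[Section V.2]{Milne}.

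\begin{proof}[Proof of Theorem \ref{Thm3}]
Let $N$ be the Tate module of a $k$-torus $T$, and $\omega\in\Alt(N)^{\Gamma_k}$. As $\Alt(N)$ is divisible, we can write $\omega=2\tilde\omega$. Let $x$ be as in Lemma \ref{LemForm}(b).

(i) Over a real closed field, $N/2$ has a basis permuted by the Galois group. So \eqref{EqTheta} splits and $\ob(\omega)=0$ (this is the argument of \cite{PS} for the real case of \cite{Dem}). In general, $H^2(k(\sqrt{-1}),N^D)$ is the $2$-primary part of $H^3(k(\sqrt{-1}),X^*(T))$, which is zero. Let $W$ be the kernel of the surjection onto $N^D$ from the module induced from its restriction to $k(\sqrt{-1})$. Then $H^2(k,N^D)$ injects into $H^3(k,W)$. The image of $\ob(\omega)$ vanishes over all real closures, and is therefore zero.

For the other cases, choose $n$ such that $\tilde\omega$ factors through $B=N/n$. We show that the obstruction already vanishes in $H^2(k,B^D)$.

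(ii), (iii) In case (ii), let $U$ be a smooth curve with function field $k$ over which $B$ is unramified. Let $z\in H^1_c(U,B)$. By \eqref{EqCup} with $r=0$, we have $\ob(\omega)\cup z=x'\cup z\cup z$, where $x'$ is the image of $x$ in $H^1(U,\Alt(B))$. But $x'$ is the class of the coboundary of $\tilde\omega$, so it is zero. Hence $\ob(\omega)=0$ by \eqref{EqDual}. Case (iii) is identical, using the perfect pairing $H^2(k,B^D)\times H^1(k,B)\to H^3(k,\mu_n)$ for $\Gamma_k\cong\widehat\Z^3$.

(iv) Let $C_0$ be the projective conic over $\R$ and $C=C_0\times_\R k_0$. Let $U\subset C$ be a dense affine open over which $B$ is unramified, and $U'=U\times_{k_0}\C(\!(s)\!)$.

We first establish duality on $U$. All residue fields of $C$ are non-real, so $\cd_2k=2$ and the closed points have cohomological dimension $1$. By the localization sequences, $H^i_c(U,\cF)=0$ for $i\geq4$ and all finite local systems $\cF$ of $\Z/n$-modules. Thus $H^3_c(U,\Z/n)$ is the group of $\Gal(U'/U)$-coinvariants of $H^3_c(U',\Z/n)=\mu_n^{\otimes-2}$. It is $\Z/n$, because $\chi^2=1$. Writing $\vee$ for $\Z/n$-duals, we get a morphism of $\delta$-functors $H^i(U,\cF)\to H^{3-i}_c(U,\cF^\vee)^\vee$. It is bijective for $i<0$, and by \eqref{EqDual} for all $\cF$ induced from $U'$. Every $\cF$ embeds in an induced system. By induction on $i$ and the five lemma, the map in degree $i$ is first injective and then bijective for all $\cF$.

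Suppose that $\ob(\omega)\neq0$ in $H^2(k,B^D)$, and choose a linear form on this group that does not vanish on it. Put $B'=B\otimes\mu_n^{\otimes-1}$. By duality, the linear form gives a class $z\in H^1_c(U,B')$ with $\ob(\omega)\cup z\neq0$, which comes from $H^1_c(U_1,B')$ for every dense open $U_1\subset U$. In particular $z$ vanishes at every closed point of $U$.

As $\chi^2=1$, we have $\Alt(B')=\Alt(B)$. Let $u=\omega(z\cup z)\in H^2_c(U,\mu)$. The connecting map of $0\to\mu_2\to\mu\to\mu\to0$ sends $u$ to $x\cup\bar z\cup\bar z$. This class is non-zero by \eqref{EqCup}, and $H^3_c(U,\mu_2)$ injects into $H^3(C,\mu_2)$. So the image of $u$ in $H^2(C,\mu)$ is not in the divisible subgroup $\Pic C\otimes\Q_2/\Z_2$, and $u$ is non-zero in $\Br C$. Now $\Br k_0\to\Br C$ is surjective \cite[Section 7.2]{CTS} and kills $(-1,-1)$. Hence $u=(-1,s)$ in $\Br C$. This class is non-zero over the completion $\hat k=\R(C_0)(\!(s)\!)$, since its residue is $-1$.

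On the other hand, take a closed point of $C_0\times_\R\R[[s]]$ outside the closure of $C\setminus U$, with completed local ring $\C[[s,t]]$. By Abhyankar's lemma the fundamental group of $\Spec\C[[s,t]][1/s]$ is $\widehat\Z$, and the Galois group of the point $t=0$ surjects onto it. So $z$ vanishes on this scheme, and hence on the inertia group of $\hat k$. Therefore $z|_{\hat k}$ is inflated from $\R(C_0)$. This field has cohomological dimension $1$, so $u|_{\hat k}=0$, a contradiction.
\end{proof}

\section{Transcendental Brauer groups in high cohomological dimension}\label{Sec5}

\begin{theorem}\label{Thm4}
A non-real field $k$ does not have {\rm(S)} if either:
\begin{enumerate}[label={\rm(\roman*)}]
\item $H^4(k,\F_2)\neq0$;
\item $\Br k$ is not $2$-divisible.
\end{enumerate}
\end{theorem}

The proof rests on the fact that every class of degree $2$ is an alternating self cup product.

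\begin{lemma}\label{LemSquare}
Let $\Gamma$ be a profinite group with no element of order $2$, and $u\in H^2(\Gamma,\Z/n)$. There are a finite $\Z/n[\Gamma]$-module $B'$, an invariant alternating form $\Omega:B'\times B'\to\Z/n$ and a class $z\in H^1(\Gamma,B')$ with $\Omega(z\cup z)=u$.
\end{lemma}

\begin{proof}
The central extension of $\Gamma$ with class $u$ splits over an open subgroup $\Delta$. Inversion acts freely on the profinite set $\Gamma\setminus\Delta$, so it has an open and closed fundamental domain. Thus the splitting extends to a continuous section $s$ on $\Gamma$ with $s(g^{-1})=s(g)^{-1}$. Then
\[
c(f,g,h)=s(f^{-1}g)\,s(g^{-1}h)\,s(h^{-1}f)\in\Z/n
\]
is a homogeneous cocycle representing $u$. It vanishes when two arguments agree, and $c(f,h,g)=-c(f,g,h)$. It factors through a finite quotient $G$ of $\Gamma$.

On the augmentation ideal $B'$ of $\Z/n[G]$, define an alternating form by $\Omega(g-1,h-1)=c(1,g,h)$. The cocycle identity gives $\Omega(g-f,h-f)=c(f,g,h)$, so $\Omega$ is invariant. For the cocycle $z_g=g-1$ we have $\Omega(z_g,gz_h)=c(1,g,gh)$, as required.
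\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm4}]
(i) By \cite{Voe} there are $u_0,u_1\in H^2(k,\F_2)$ with $u_0\cup u_1\neq0$. Write $u_i=\omega_i(z_i\cup z_i)$ with $z_i\in H^1(k,V_i)$, as in Lemma \ref{LemSquare}. By Lemma \ref{LemForm}(a) and (c),
\[
\ob(\omega_0\otimes\omega_1)\cup z_0\cup z_1=u_0\cup u_1\neq0.
\]
So $\ob(\omega_0\otimes\omega_1)\cup z_0\neq0$ in $H^3(k,V_1^*)$, and Proposition \ref{PropTori}(a) applies.

(ii) As $H^2(k,\mu)$ is not $2$-divisible, there is a non-zero $y$ in the kernel of $H^3(k,\mu_2)\to H^3(k,\mu)$. It vanishes over $k(\mu)$, whose Brauer group is $2$-divisible by \cite{MS}. The field $k(\mu)$ is obtained from $k$ by repeatedly adjoining the square root of a generator of the group of $2$-power roots of unity. Using Lemma \ref{LemExt}, replace $k$ by the last field in this tower over which $y\neq0$. Then $\mu\cap k$ has finite order $w$ and a generator $\zeta$, and $y$ vanishes over $k(\sqrt\zeta)$. Hence $y=(\zeta)\cup u$ for some $u\in H^2(k,\F_2)$.

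Let $n=2w$. We have $\chi(\gamma)\equiv1+w(\zeta)_\gamma\pmod n$, so $\mu_n^{\otimes2}\cong\Z/n$. By \cite{MS}, the group $H^2(k,\Z/n)$ surjects onto $H^2(k,\Z/2)$ and onto $H^2(k,\Z/w)$. The second surjection shows that $\iota:H^3(k,\F_2)\to H^3(k,\Z/n)$ is injective. The first lets us apply Lemma \ref{LemSquare} to a lift of $u$ to $H^2(k,\Z/n)$, and we get $B'$, $\Omega$ and $z$.

Put $B=B'\otimes\mu_n$. A generator of $\mu_n$ turns $\Omega$ into a form $\tilde\omega\in\Alt(B)$, with
\[
\gamma\tilde\omega=\chi(\gamma)^{-1}\tilde\omega=\tilde\omega+(\zeta)_\gamma\,w\tilde\omega.
\]
So $\omega=2\tilde\omega$ is invariant, and the class $x$ of Lemma \ref{LemForm}(b) is $(\zeta)\cup(\Omega\bmod2)$. By \eqref{EqCup} with $r=-1$, we get $\ob(\omega)\cup z=\iota((\zeta)\cup u)\neq0$. We conclude by Proposition \ref{PropTori}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Part (i) is Theorem \ref{Thm3}(i). If $\cd_2k(\sqrt{-1})\geq4$, the fixed field $k'$ of a Sylow $2$-subgroup of $\Gamma_{k(\sqrt{-1})}$ has $H^4(k',\F_2)\neq0$. So (ii) follows from Theorem \ref{Thm4} and Lemma \ref{LemExt}.
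\end{proof}

\section{Transcendental Brauer groups over function fields}\label{Sec6}

\begin{theorem}\label{Thm5}
Let $k_0$ be a perfect field containing $\mu$. Assume that $\Gamma_{k_0}$ is a pro-$2$ group that is generated by two elements and is not procyclic. Then $k=k_0(t)$ does not have {\rm(S)}.
\end{theorem}

We produce a non-zero obstruction on $U=\mathbb P^1_{k_0}\setminus\{0,1,\infty\}$ from Lemma \ref{LemForm}(c). We then modify the module twice, so that the class survives at the generic point.

\subsection{Proof of Theorem \ref{Thm5}}

Let $Q$ be the additive group of $\F_4$, acting on $V=\F_4^2$ by $c\cdot(x,y)=(x+cy,y)$. With $\Tr=\Tr_{\F_4/\F_2}$, the polarization $\omega_V$ of $q(x,y)=\Tr(xy)$ is invariant and non-degenerate. We use it to identify $V$ with $V^*$. As $(cq-q)(x,y)=\Tr(cy^2)=\Tr(c^2y)$, the class $\vartheta=\theta(\omega_V)\in H^1(Q,V)$ is represented by $c\mapsto(c^2,0)$. The coboundaries are the maps $c\mapsto(cy,0)$. So $\vartheta$ is non-zero, but it vanishes on all cyclic subgroups (a general phenomenon going back to Atiyah, see \cite[Section 3]{PR}).

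By Kummer theory $H^1(k_0,\Q_2/\Z_2)$ is divisible, so $G_0=\Gamma_{k_0}^{ab}$ is isomorphic to $\Z_2^2$. Let $G_1\cong\Z_2^2$ be the Galois group of the pro-\'etale cover of $U$ given by the $2$-power roots of $t$ and $1-t$. Put $G=G_0\times G_1$, written additively. Through $\pi_1(U)\to G$, finite $G$-modules give local systems on $U$. Fix isomorphisms $G_i/2\cong Q$, and let $(V_i,\omega_i,\vartheta_i)$ be the pullback of $(V,\omega_V,\vartheta)$ along $G\to G_i/2$.

Let $D_0,D_1,D_\infty\subset G$ be the images of the decomposition groups at $0,1,\infty$. Their projections to $G_1$ are procyclic, because $1-t$, $t$ and $(1-t)/t$ respectively have all $2$-power roots in the henselization.

\begin{lemma}\label{LemLambda}
There is $\lambda\in\F_4$ with the following property. For every $a\in H^1_c(U,V_1)$ mapping to $\lambda\vartheta_1\in H^1(U,V_1)$, the image of $\vartheta_1\cup a$ in $H^2_c(U_{\ok_0},\F_2)=\F_2$ is non-zero.
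\end{lemma}

\begin{proof}
Let $H$ be the image of $H^1_c(U_{\ok_0},V_1)\to H^1(U_{\ok_0},V_1)$. It consists of the classes that vanish on the inertia groups at $0,1,\infty$, so it contains the non-zero class $\vartheta_1$. By Poincar\'e duality, the cup product induces a perfect pairing on $H$. It is thus enough to show that $H=\F_4\vartheta_1$.

On an inertia group, a cocycle with class in $H$ is a coboundary, so it takes values in $V^Q=\F_4\times0$. The inertia groups generate $\pi_1(U_{\ok_0})$, so the cocycle is a homomorphism to $\F_4\times0$. It therefore factors through $Q$ and has the form $c\mapsto(\lambda c^2+yc,0)$. Its class is $\lambda\vartheta_1$.
\end{proof}

For $\sigma\in\Hom(G_0,G_1)$, let $H_\sigma\subset G$ be its graph. Let $\Sigma\subset\Hom(G_0,G_1)$ be the open and closed set of isomorphisms. Let $\cL$ be the family of closed subgroups of $G$ consisting of:
\begin{enumerate}
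\item the procyclic subgroups;
\item the graphs $H_\tau$ with $\tau\notin\Sigma$;
\item the groups $D_0,D_1,D_\infty$.
\end{enumerate}
Let $E$ be a $V_1$-torsor with an action of $G_1/2$ and class $\lambda\vartheta_1$. Every $L\in\cL$ has cyclic image in $G_1/2$, and hence has a fixed point in $E$.

For $m\geq1$, let $\cL_m$ be the finite set $\{L+2^mG:L\in\cL\}$, and put
\[
X_m=\coprod_{L\in\cL_m}G/L\times E^L,\qquad I_m=\ker(\F_2[X_m]\to\F_2),
\]
with $G$ acting diagonally. The class $a_m\in H^1(G,I_m)$ of the extension $\F_2[X_m]$ vanishes on every $L\in\cL$, since $L$ has a fixed point in $X_m$. The projection $X_m\to E$ induces a map $\psi:I_m\to V_1$ that sends $a_m$ to $\lambda\vartheta_1$.

The natural maps $X_{m+1}\to X_m$ are surjective and commute with the projections to $E$. So the modules $I_m^*=C(X_m,\F_2)/\F_2$ form an increasing sequence. We put
\[
A=\bigcup_mV_0^*\otimes I_m^*,
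\]
and let $\omega\in(\Lambda^2A)^G$ be the image of $\omega_0\otimes\omega_1\in\Lambda^2(V_0^*\otimes V_1^*)$ under $1\otimes\psi^*$.

\begin{lemma}\label{LemCoinv}
The coinvariants $A_{H_\sigma}$ vanish for every $\sigma\in\Sigma$.
\end{lemma}

\begin{proof}
Let $v\in V_0^*$ and $f\in C(X_n,\F_2)$. Both are fixed by $H'=2^nH_\sigma$. No $L\in\cL$ contains $H'$: a graph containing $H'$ is $H_\sigma$, and the other members of $\cL$ have procyclic image in $G_1$.

The family $\cL$ is parametrized by the compact space $G\sqcup(\Hom(G_0,G_1)\setminus\Sigma)\sqcup\{0,1,\infty\}$. The conditions $H'\subset L+2^mG$ define a decreasing sequence of closed subsets of this space, with empty intersection. So one of them is empty, and $H'$ has no fixed point in $X_m$ for some $m\geq n$.

On $X_m$, the function $f$ is a sum of indicator functions of $H'$-orbits $O$, each of even size. In the coinvariants, $v\otimes1_O=|O|\cdot v\otimes1_{\{x\}}=0$ for $x\in O$.
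\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm5}]
By Lemma \ref{LemCoinv} and Proposition \ref{PropLift}, there are a finite $\F_2[G]$-module $A'$, a $G$-map $\phi:A'\to A$ and an element $\omega'\in(\Lambda^2A')^G$ mapping to $\omega$, such that
\begin{equation}\label{EqKill}
\phi\big((A')^{H_\sigma}\big)=0\quad\text{for all }\sigma\in\Sigma.
\end{equation}
Regard $\omega'$ as an alternating form on $(A')^*$. By Proposition \ref{PropTori}(b), it suffices to show that $\ob(\omega')\in H^2(G,A')$ has non-zero image in $H^2(k,A')$.

Fix $m$ with $\phi(A')\subset V_0^*\otimes I_m^*$. By naturality and Lemma \ref{LemForm}(c),
\[
\phi_*\ob(\omega')=\vartheta_0\cup\psi^*\vartheta_1\in H^2(G,V_0^*\otimes I_m^*).
\]
Since $a_m$ vanishes on $D_0,D_1,D_\infty$, it lifts to some $a\in H^1_c(U,I_m)$. Using the trace map of $U/k_0$, define
\[
\Phi:H^2(U,A')\xrightarrow{\ \phi_*(-)\cup a\ }H^3_c(U,V_0^*)\xrightarrow{\ \tr\ }H^1(k_0,V_0^*).
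\]
Lemma \ref{LemLambda} gives $\Phi(\ob(\omega'))=\vartheta_0\cup\tr(\vartheta_1\cup\psi_*a)=\vartheta_0$. This class is non-zero, because $\Gamma_{k_0}\to Q$ is surjective.

It remains to show that $\Phi$ vanishes on the kernel of $H^2(U,A')\to H^2(k,A')$. By purity, this kernel is generated by the Gysin images $i_{P*}y$, where $P\in U$ is a closed point and $y\in H^0(k_0(P),A')$. The projection formula gives
\[
\Phi(i_{P*}y)=\cores_{k_0(P)/k_0}(\xi),\qquad\xi=\phi(y)\cup a_m|_P\in H^1(k_0(P),V_0^*).
\]
We show that $\xi=0$.

If $P$ is rational, the image of its Galois group in $G$ is a graph $H_\sigma$. If $\sigma\in\Sigma$, then $\phi(y)=0$ by \eqref{EqKill}. Otherwise $H_\sigma\in\cL$, and $a_m|_P=0$.

If $P$ is not rational, then $\Gamma_{k_0(P)}$ is a proper subgroup of the pro-$2$ group $\Gamma_{k_0}$. Its image in the Frattini quotient $G_0/2$ is therefore proper, hence cyclic. The class $\xi$ vanishes on every procyclic subgroup, because $a_m$ does. Its restriction to the kernel of the action on $V_0^*$ is a homomorphism, and so is zero. Thus $\xi$ is inflated from a cyclic quotient. Restricting to a procyclic subgroup that surjects onto this quotient gives $\xi=0$.
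\end{proof}

\subsection{Proof of Theorem \ref{Thm1}}

\begin{proof}[Proof of Theorem \ref{Thm1}]
First note that if $\cG$ is virtually procyclic, then it is procyclic or infinite dihedral. Indeed, a torsion-free virtually procyclic pro-$2$ group is free by \cite{Serre}, and then procyclic by Schreier's formula. If $\cG$ has torsion, it is the semidirect product of the torsion-free group $\cG\cap\Gamma_{k_0(\sqrt{-1})}$ with a group of order $2$. The latter is its own centralizer, by Artin--Schreier theory.

So we must prove that (S) holds if $d=1$ and $\cG$ is procyclic, and that it fails if $d\geq2$ or $\cG$ is not virtually procyclic. We use Lemma \ref{LemExt} throughout.

If $d\geq2$, replace $k_0$ by a subfield $k_0(t_1,\dots,t_{d-1})$ of $k$ of transcendence degree $d-1$. It has infinitely many square classes, so the new group $\cG$ is not finitely generated. We may thus assume $d=1$. We may also assume that $k_0$ is perfect and algebraically closed in $k$, as this replaces $\cG$ by an open subgroup.

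Suppose that $\cG$ is procyclic. Extending scalars to its fixed field, we may assume $\Gamma_{k_0}=\cG$. If $\cG$ is finite, then $k_0(\sqrt{-1})$ is algebraically closed, so $\cd_2k(\sqrt{-1})\leq1$ and Theorem \ref{Thm3}(i) applies. Otherwise Theorem \ref{Thm3}(ii) applies.

Suppose that $\cG$ is not virtually procyclic. After a finite extension of $k_0$, we may assume that $\sqrt{-1}\in k_0$ and that the smooth projective model of $k$ has a rational point. By Riemann--Roch, $k$ then has odd degree over some $k_0(t)$, and it suffices to show that $k_0(t)$ does not have (S). We may again assume $\Gamma_{k_0}=\cG$. Let $\cG'=\Gamma_{k_0(\mu)}$.

If $\cG'$ is not procyclic, choose two of its elements that are independent in its Frattini quotient. Theorem \ref{Thm5} applies to their fixed field.

If $\cG'$ is procyclic, note that $\cG/\cG'\subset1+4\Z_2$ is procyclic as well. Both groups are torsion-free and non-trivial, so both are isomorphic to $\Z_2$. As $\cG$ is not procyclic, some element of $k_0^*$ is not a square in $k_0(\mu)$. Its Kummer character is a $\cG$-equivariant isomorphism $\cG'\cong\Z_2(1)$. Since $\chi\neq1$, the abelianization of $\cG\cong\Z_2(1)\rtimes\Z_2$ has non-zero torsion. So $H^1(k_0,\Q_2/\Z_2)$ is not divisible. It is a quotient of $(\Br k_0(t))\{2\}$ under the residue at $t=0$, and Theorem \ref{Thm4}(ii) applies.
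\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor1}]
Finite and global fields satisfy $\scd_2k(\sqrt{-1})\leq2$ \cite{NSW}. Any other finitely generated field has transcendence degree at least $2$ over $\F_p$, or at least $1$ over $\Q$. The Sylow $2$-subgroups of $\Gamma_\Q$ are not finitely generated, so Theorem \ref{Thm1} applies in both cases.
\end{proof}

\appendix

\section{Lifting invariant alternating forms}

In this appendix $G\cong\Z_2^r$ is written multiplicatively. Let $\Sigma$ be a profinite set, and $\sigma\mapsto(g_\sigma,h_\sigma)$ a continuous map $\Sigma\to G^2$. We assume that, for each $\sigma$, the closed subgroup $H_\sigma$ generated by $g_\sigma$ and $h_\sigma$ is isomorphic to $\Z_2^2$.

\begin{proposition}\label{PropLift}
Let $A$ be a discrete $\F_2[G]$-module with $A_{H_\sigma}=0$ for all $\sigma\in\Sigma$, and let $\omega\in(\Lambda^2A)^G$. Then there are a finite discrete $\F_2[G]$-module $A'$ and a $G$-map $\phi:A'\to A$, such that $\omega$ lifts to $(\Lambda^2A')^G$ and $\phi((A')^{H_\sigma})=0$ for all $\sigma\in\Sigma$.
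\end{proposition}

Let $J=C(\Sigma\times G,A)$, with action $(\gamma f)(\sigma,x)=f(\sigma,x\gamma)$. Define $G$-endomorphisms of $J$ by
\[
(\alpha f)(\sigma,x)=f(\sigma,xg_\sigma)-f(\sigma,x),\qquad(\beta f)(\sigma,x)=f(\sigma,xh_\sigma)-f(\sigma,x),
\]
and put $\delta(f,f')=\alpha f+\beta f'$. The sequence
\begin{equation}\label{EqKoszul}
J\xrightarrow{(\beta,\alpha)}J\oplus J\xrightarrow{\ \delta\ }J\to0
\end{equation}
is exact. Indeed, for a single $\sigma$ it is the Koszul complex computing $H^*(H_\sigma,C(G,A))$, which vanishes in positive degrees. A preimage chosen at $\sigma$ remains a preimage near $\sigma$, since all functions are locally constant. These local preimages glue along a finite partition of $\Sigma$ into open sets. We put $R=\ker\delta$.

\begin{lemma}\label{LemVanish}
We have $H^1(G,R\otimes A)=0$ and $H^1(G,\Lambda^2R)=0$.
\end{lemma}

\begin{proof}
Let $W$ be a discrete $\F_2[G]$-module. The module $J\otimes W$ is coinduced, so $H^i(G,R\otimes W)=0$ for $i\geq2$, and $H^1(G,R\otimes W)$ is the cokernel of $\delta\otimes1$ on invariants. Evaluation at $x=1$ identifies $(J\otimes W)^G$ with $C(\Sigma,A\otimes W)$. Under this identification, $\alpha$ and $\beta$ become $1\otimes(g_\sigma^{-1}-1)$ and $1\otimes(h_\sigma^{-1}-1)$. Arguing locally on $\Sigma$ as above, we get $H^1(G,R\otimes W)=0$ whenever $W_{H_\sigma}=0$ for all $\sigma$.

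This applies to $W=A$. It also applies to $W=R$, because $R$ is a quotient of $J$ by \eqref{EqKoszul}, and $J_{H_\sigma}\cong H^2(H_\sigma,J)=0$. So $H^i(G,R\otimes R)=0$ for $i\geq1$. Taking $W=\F_2$ gives $H^{i+1}(G,R)=0$ for $i\geq1$. The exact sequences
\[
0\to\Lambda^2R\to R\otimes R\to S^2R\to0,\qquad0\to R\to S^2R\to\Lambda^2R\to0
\]
therefore give surjections
\[
H^{i+1}(G,\Lambda^2R)\cong H^i(G,S^2R)\twoheadrightarrow H^i(G,\Lambda^2R)\qquad(i\geq1).
\]
These groups vanish for $i>r=\cd_2G$, and hence for all $i\geq1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropLift}]
Let $\epsilon:A\to J$ be the $G$-map given by $\epsilon(a)(\sigma,x)=xa$, and put
\[
\tilde A=\{(a,f,f')\in A\oplus J\oplus J:\epsilon(a)=\delta(f,f')\}.
\]
The projection $\phi:\tilde A\to A$ is surjective with kernel $R$. If $(a,f,f')$ is fixed by $H_\sigma$, then $a=(\alpha f+\beta f')(\sigma,1)=0$.

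The kernel of $\Lambda^2\tilde A\to\Lambda^2A$ is an extension of $R\otimes A$ by $\Lambda^2R$, so its $H^1$ vanishes by Lemma \ref{LemVanish}. Hence $\omega$ lifts to some $\omega'\in(\Lambda^2\tilde A)^G$. Take for $A'$ any finite submodule of $\tilde A$ with $\omega'\in\Lambda^2A'$.
\end{proof}

\end{document}
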